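\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{span}}
\newtheorem*{thmB}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}}\def\AG{\mathrm{AG}}\def\F{\mathbb{F}}
\def\S{\mathcal{S}}\def\D{\mathcal{D}}\def\N{\mathcal{N}}\def\T{\mathcal{T}}
\def\M{\mathbf{M}}\def\K{\mathbf{K}}\def\Fb{\mathbf{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{A sharp characterisation of Desarguesian spreads\\ by their normal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe the set of normal elements of an $(n-1)$-spread in $\PG(rn-1,q)$, $r>2$, and determine how many normal elements force the spread to be Desarguesian, with no assumption on their position. The number is exact for all $r,n,q$, except when $r=3$, $q=2$ and $n\geq5$ is prime. For $r=3$, we show that an Andr\'e net is a smallest replaceable subset of a Desarguesian spread in $\PG(2n-1,q)$, unless $q=2$ and $n$ is an odd prime.
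\end{abstract}

\section{Introduction}

This paper is concerned with recognising Desarguesian spreads. An $(n-1)$-spread $\S$ of $\PG(rn-1,q)$ is a partition of the points into $(n-1)$-spaces, and it is {\em Desarguesian} if it arises from the points of $\PG(r-1,q^n)$ by field reduction. An element $E\in\S$ is {\em normal} if, for every other $R\in\S$, the space $\langle E,R\rangle$ is a union of elements of $\S$. For $r>2$, a classical theorem says that $\S$ is Desarguesian precisely when all of its elements are normal (see \cite{BC}).

Rottey and Sheekey \cite{RS} introduced normal elements, and asked how many of them are needed for this conclusion and what their configuration says about the spread. Their main theorem \cite[Theorem 4.3]{RS} states that $r+1$ normal elements in general position suffice. For odd $q$, they showed that it is enough for $r$ of the $r+1$ elements to span the space \cite[Theorem 5.7]{RS}. We first remove the restriction on $q$.

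\begin{thmA}
Let $\S$ be an $(n-1)$-spread in $\PG(rn-1,q)$, $r>2$, whose normal elements span the whole space. If $\S$ has more than $r$ normal elements, then $\S$ is Desarguesian.
\end{thmA}

We then drop every assumption on the position of the normal elements. Theorem \ref{structure} describes the set they form in an arbitrary spread, and this leads to our main result. Throughout, $n\geq2$,
\[
Q=q^n,\qquad s=q^{n/\ell}\ \mbox{ where $\ell$ is the least prime divisor of $n$},\qquad \theta_k(t)=\frac{t^k-1}{t-1}.
\]
Let $\mu(r,n,q)$ be the largest number of normal elements of a non-Desarguesian $(n-1)$-spread in $\PG(rn-1,q)$. Thus any $\mu(r,n,q)+1$ normal elements force a spread to be Desarguesian, and no smaller number does.

\begin{thmB}
We have
\[
\mu(r,n,q)=\begin{cases}
\theta_{r-2}(Q)+1&\mbox{if $r\geq5$},\\
Q+\sqrt Q+1&\mbox{if $r=4$ and $Q$ is a square, $Q>4$},\\
Q+2&\mbox{if $r=4$ and $Q$ is a non-square or $Q=4$},\\
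Q+1-\frac{Q-1}{s-1}&\mbox{if $r=3$, unless $q=2$ and $n$ is an odd prime}.
\end{cases}
\]
Moreover, $\mu(3,3,2)=3$, and $3\leq\mu(3,n,2)\leq2^{n-1}$ for every prime $n\geq5$.
\end{thmB}

We have not been able to find the exact value in this last family.

The case $r=3$ is the hardest. It is equivalent to asking in how few elements a spread of $\PG(2n-1,q)$ can differ from a given Desarguesian spread. This is a question on replaceable nets, for which see \cite{BS,Foulser}. The construction of Andr\'e \cite{Andre} changes $(Q-1)/(s-1)$ elements, while the theorem on directions of \cite{Ball,BBBSS} gives the lower bound $Q/s+1$. The two agree only for even $n$. We close the gap for odd $n$ and $s>2$ in Theorem \ref{replace}. The related problem of intersecting two spreads that are both Desarguesian is treated in \cite{CMPSS}.

Section \ref{prelim} fixes notation. Section \ref{spanning} deals with normal elements that span the space, and Section \ref{config} with arbitrary configurations. In Section \ref{nets} we study replacements in $\PG(2n-1,q)$, and in Section \ref{count} we prove the main theorem. Section \ref{sperner} restates the results for translation Sperner spaces.

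\section{Preliminaries}\label{prelim}

\subsection{Coordinates and spread sets}

We identify projective subspaces with their underlying vector spaces and use the notation of \cite{RS}: for $n\times n$-matrices $A_i$ over $\F_q$,
\[
(A_1,\ldots,A_r)=\{(xA_1,\ldots,xA_r)\mid x\in\F_q^n\}.
\]
A {\em spread set} is a set $\M$ of $Q$ such matrices in which the difference of any two distinct members is invertible. It is {\em additive} if it is closed under addition. The spreads of $\PG(2n-1,q)$ containing $(I,0)$ are the sets $\{(A,I)\mid A\in\M\}\cup\{(I,0)\}$, with $\M$ a spread set.

Let $\K$ be a field of $n\times n$-matrices of order $Q$. Then $\F_q^n$ is one-dimensional over $\K$, so $\K$ is its own centraliser and contains the scalar matrices. Hence the spaces $(C_1,\ldots,C_r)$, with $C_i\in\K$ not all zero, form a Desarguesian spread, whose elements we view as the points of $\PG(r-1,Q)$. For $Q=4$, the only spread set containing $0$ and $I$ is the unique matrix field of order $4$.

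\subsection{Projecting from normal elements}

\begin{definition}
An {\em $\S$-space} is a subspace that is a union of elements of the spread $\S$.
\end{definition}

An intersection of $\S$-spaces is an $\S$-space. So is the span of an $\S$-space $U$ and a normal element $E$, being the union of the spaces $\langle E,R\rangle$ with $R\in\S$, $R\subseteq U$. In particular, normal elements span an $\S$-space, and an independent subset of them spans the same space.

Suppose that $U_1$ is an $\S$-space, that $U_2$ is spanned by normal elements, and that $U_1\cap U_2=0$. The projection along $U_2$ onto $U_1$ maps an element $R\subseteq U_1\oplus U_2$ of $\S$ to the $\S$-space $\langle R,U_2\rangle\cap U_1$. This is therefore zero or an element of $\S$.

The next lemma is implicit in the proof of \cite[Theorem 6.1]{RS}.

\begin{lemma}\label{product}
Let $S_1,\ldots,S_k$ be independent normal elements of $\S$, spanning $W$. Take them as the coordinate spaces of $W$.
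\begin{enumerate}
\item[(i)] Every element of $\S$ in $W$ has the form $(C_1,\ldots,C_k)$, with each $C_i$ zero or invertible.
\item[(ii)] Let $T\in\S$ lie outside $W$, and take $T$ as the last coordinate space of $\langle W,T\rangle$. There are spread sets $\M_1(T),\ldots,\M_k(T)$, containing $0$, such that the elements of $\S$ in $\langle W,T\rangle$ outside $W$ are exactly the spaces $(A_1,\ldots,A_k,I)$ with $A_i\in\M_i(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), project onto $S_i$ along the other $S_j$. For (ii), let $\M_i(T)$ be the spread set of the spread induced in $\langle S_i,T\rangle$. The $\S$-space $\langle W,T\rangle$ has $Q^k$ elements outside $W$, each of the form $(A_1,\ldots,A_k,I)$. Projection onto $\langle S_i,T\rangle$ gives $A_i\in\M_i(T)$, and by counting all such tuples occur.
\end{proof}

In (i), we call $\{i\mid C_i\neq0\}$ the {\em support} of the element.

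\section{Spreads of $\PG(rn-1,q)$ spanned by their normal elements}\label{spanning}

The first lemma is \cite[Theorem 3.1]{RS}. We include a short proof, as we need the coordinates.

\begin{lemma}\label{near}
Let $S_1,\ldots,S_r$, $r>2$, be normal elements of $\S$ spanning $\PG(rn-1,q)$. There are coordinates, with the $S_i$ as coordinate spaces, in which $\S$ consists of the spaces $(A_1,\ldots,A_r)$ with $A_i\in\M$ not all zero. Here $\M\ni0$ is a spread set whose non-zero members form a group.
\end{lemma}
\begin{proof}
An element through a vector with $r$ non-zero components has full support, so we may assume that it is $(I,\ldots,I)$. For $i\neq j$, let $\M_{ij}$ be the set of matrices $A$ such that the space with $I$ in position $i$, $A$ in position $j$ and $0$ elsewhere lies in $\S$. This is a spread set containing $0$ and $I$. By Lemma \ref{product}, the elements with $I$ in position $i$ have arbitrary entries from $\M_{ij}$ in the positions $j\neq i$.

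For distinct $i,j,k$, projection onto $\langle S_j,S_k\rangle$ gives $A^{-1}B\in\M_{jk}$ whenever $0\neq A\in\M_{ij}$ and $B\in\M_{ik}$. Taking $A=I$ gives $\M_{ik}=\M_{jk}$. The non-zero members of $\M_{ji}$ are the inverses of those of $\M_{ij}$, so taking $B=I$ gives $\M_{ji}=\M_{jk}$. As $r>2$, all these sets equal one set $\M$, and it is closed under $(A,B)\mapsto A^{-1}B$ for $A\neq0$.
\end{proof}

\begin{theorem}\label{span}
Let $\S$ be an $(n-1)$-spread in $\PG(rn-1,q)$, $r>2$, whose normal elements span the whole space. If $\S$ has more than $r$ normal elements, then $\S$ is Desarguesian.
\end{theorem}
\begin{proof}
We show that the set $\M$ of Lemma \ref{near} is a field. First, $-I\in\M$. This is trivial for even $q$. For odd $q$, the group $\M\setminus\{0\}$ contains an involution $A$; since $(A-I)(A+I)=0$ and $A-I$ is invertible, $A=-I$.

Let $E$ be a normal element other than $S_1,\ldots,S_r$. Permuting the coordinates and rescaling them by members of $\M$ preserves the description of $\S$. We may thus assume that $E=(I,I,\varepsilon I,\ldots)$ with $\varepsilon\in\{0,1\}$. For $A\in\M$, put $R=(A,I,(1-\varepsilon)I,0,\ldots,0)\in\S$. The $\S$-space $\langle E,R\rangle$ meets the $\S$-space $x_2=0$ in
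\[
(A-I,\ 0,\ (1-2\varepsilon)I,\ \ldots),
\]
which is therefore in $\S$. As $1-2\varepsilon=\pm1$, we get $A-I\in\M$. Hence $A-B=B(B^{-1}A-I)\in\M$ for all $A,B\in\M$ with $B\neq0$. So $\M$ is a finite division ring, and hence a field.
\end{proof}

\section{The configuration of the normal elements}\label{config}

We keep the notation of Lemma \ref{product}.

\begin{lemma}\label{criterion}
Let $E=(C_1,\ldots,C_k)$ be an element of $\S$ in $W$ with support $J$, $|J|\geq2$. Then $\langle E,R\rangle$ is an $\S$-space for every $R\in\S$ in $\langle W,T\rangle$ outside $W$ if and only if the sets $\M_j(T)C_j^{-1}$, $j\in J$, are equal and additive.
\end{lemma}
\begin{proof}
Let $R=(A_1,\ldots,A_k,I)$. The elements of $\S$ in $\langle E,R\rangle$ other than $E$ are the spaces $(A_1+XC_1,\ldots,A_k+XC_k,I)$ with $X$ in the intersection of the sets $(\M_j(T)-A_j)C_j^{-1}$, $j\in J$. Each of these sets has size $Q$, so $\langle E,R\rangle$ is an $\S$-space exactly when they coincide.

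Suppose that this holds for all $R$. Taking every $A_j=0$ shows that the sets $\M_j(T)C_j^{-1}$ equal one set $\M$. Varying a single $A_j$ then gives $\M-B=\M$ for all $B\in\M$, so $\M$ is additive. The converse is immediate.
\end{proof}

For odd $q$ and $r=3$, case (b) below corresponds to \cite[Theorem 5.5]{RS}.

\begin{theorem}\label{structure}
Let $\S$ be a non-Desarguesian $(n-1)$-spread in $\PG(rn-1,q)$, $r>2$. Let its set $\N$ of normal elements span a $(kn-1)$-space $W$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $|\N|=k$.
\item[(b)] $k=2$, and in suitable coordinates $\N=\S\cap(\{(I,C)\mid C\in\Fb\}\cup\{(0,I)\})$, where $\Fb$ is a field of matrices and $Q$ is a power of $|\Fb|$.
\item[(c)] $3\leq k\leq r-1$ and $\S$ induces a Desarguesian spread in $W$. As a point set of $\PG(k-1,Q)$, the set $\N$ is a union of subgeometries $\PG(d_j-1,t_j)$ spanning independent subspaces, where $\sum d_j=k$ and each $\F_{t_j}$ is a subfield of $\F_Q$. If $k=r-1$, then $\N\neq\PG(k-1,Q)$.
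\end{enumerate}
If $Q=4$, then $|\Fb|=4$ in (b), and $t_j=4$ in (c) whenever $d_j\geq2$.
\end{theorem}
\begin{proof}
Assume that $|\N|>k$. Then $k\geq2$, and $k<r$ by Theorem \ref{span}. Choose $S_1,\ldots,S_k\in\N$ spanning $W$. Below, $T$ runs over the elements of $\S$ outside $W$.

Let $k=2$. We may assume that $(I,I)\in\N$. By Lemma \ref{criterion}, $\M_1(T)=\M_2(T)$ is an additive set $\M(T)$. The matrices $C$ with $\M(T)C\subseteq\M(T)$ for all $T$ form a ring $\Fb$. If $0\neq C\in\Fb$ and $0\neq X\in\M(T)$, then $XC$ is a non-zero member of $\M(T)$, so $C$ is invertible. Thus $\Fb$ is a field, and $\M(T)$ is a vector space over $\Fb$ of size $Q$. By Lemma \ref{criterion}, an element $(I,C)$ of $\S$ is normal if and only if $C\in\Fb$. This is (b).

Let $k\geq3$. By Theorem \ref{span} and its proof, the spread induced in $W$ is the Desarguesian spread of a matrix field $\K$. Hence an element in $W$ whose support has size at least $2$ is normal if and only if it satisfies the condition of Lemma \ref{criterion} for all $T$.

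Write $i\sim j$ if $i=j$, or if there is a $C\in\K$ such that $\M_j(T)=\M_i(T)C$ and this set is additive, for all $T$. This is an equivalence relation, and the support of a normal element lies in one class. After rescaling the coordinates by members of $\K$, we may assume that for each class $J$ the sets $\M_j(T)$, $j\in J$, equal one set $\M_J(T)$. For $|J|\geq2$, consider the subfield
\[
\Fb_J=\{C\in\K\mid \M_J(T)C\subseteq\M_J(T)\mbox{ for all }T\}.
\]
A point with support in $J$ is normal if and only if the ratios of its non-zero coordinates lie in $\Fb_J$. These points form a subgeometry of dimension $|J|-1$ over $\Fb_J$, while a class $\{j\}$ contributes only $S_j$.

Suppose that $k=r-1$ and $\N=\PG(k-1,Q)$. Then there is one class $J$, and $\Fb_J=\K$. Fix $T$ and $0\neq X\in\M_J(T)$. We have $\M_J(T)=X\K$, so the elements outside $W$ are the spaces $(C_1,\ldots,C_k,X^{-1})$ with $C_i\in\K$. Rescaling the last coordinate by $X$ shows that $\S$ is Desarguesian, a contradiction. This proves (c).

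Finally, if $Q=4$, every spread set containing $0$ has the form $X\K$, with $\K$ the unique matrix field of order $4$. So $\Fb$ and $\Fb_J$ equal $\K$.
\end{proof}

\begin{definition}
Fix a Desarguesian $(n-1)$-spread $\D$ of $\PG(2n-1,q)$. We denote by $\iota(n,q)$ the maximum of $|\S\cap\D|$ over all $(n-1)$-spreads $\S\neq\D$ of this space.
\end{definition}

\begin{lemma}\label{line}
We have $\mu(3,n,q)\geq\iota(n,q)$. Conversely, if $r=3$ and $|\Fb|=Q$ in Theorem \ref{structure}(b), then $|\N|\leq\iota(n,q)$.
\end{lemma}
\begin{proof}
Take a Desarguesian spread of $\PG(3n-1,q)$ and the span $W$ of two of its elements. Replace the spread $\D_0$ induced in $W$ by a spread $\S_0\neq\D_0$ of $W$, and call the result $\S$. Every element of $\S_0\cap\D_0$ is normal for $\S$. If $E\in\D_0\setminus\S_0$ and $R\in\S$ lies outside $W$, then $\langle E,R\rangle$ is spanned by two elements of $\S$, but meets $W$ in $E\notin\S$. So $\S$ is not Desarguesian.

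For the converse, we have $\M(T)=X\Fb$ for some $X$. As in the previous proof, $\S$ agrees outside $W$ with the Desarguesian spread of $\Fb$. The two spreads therefore differ inside $W$, and $\N$ consists of their common elements in $W$.
\end{proof}

\section{Spreads of $\PG(2n-1,q)$ close to a Desarguesian spread}\label{nets}

In this section we determine $\iota(n,q)$, and we abbreviate $\theta_k(q)$ to $\theta_k$.

\subsection{Linear sets and Dickson matrices}

Let $f$ be an $\F_q$-linear map of $\F_Q$. We identify $y\in\F_Q$ with the map $x\mapsto yx$. The {\em weight} of $y$ is $w_f(y)=\dim\ker(y-f)$, and the {\em linear set} of $f$ is $L_f=\{y\mid w_f(y)>0\}$. The kernels partition the non-zero vectors, so $\sum_y\theta_{w_f(y)}=\theta_n$. Equivalently,
\begin{equation}\label{defect}
\theta_n-|L_f|=q\sum_{y\in L_f}\theta_{w_f(y)-1}.
\end{equation}
We use the following special case of the theorem on directions.

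\begin{theorem}[\cite{Ball,BBBSS}]\label{directions}
Suppose that $f$ is not a multiplication. Let $t=q^w$, where $w$ is the least positive value of $w_f$. Then $\F_t$ is a proper subfield of $\F_Q$, the map $f$ is $\F_t$-linear, and $|L_f|\geq Q/t+1$.
\end{theorem}

The {\em Dickson matrix} of $f=\sum a_jx^{q^j}$ is $A_f=(a_{j-i}^{q^i})_{i,j\in\mathbb{Z}_n}$. It sends the column $(x^{q^i})_i$ to $(f(x)^{q^i})_i$. It is conjugate, by a matrix independent of $f$, to the matrix of $f$ over $\F_q$. Its transpose is $A_{\hat f}$, where $\hat f$ is the adjoint of $f$ for the form $\Tr(xx')$ and $\Tr$ is the trace to $\F_q$. In particular, $w_{\hat f}=w_f$.

For a polynomial $G$ in $Y_0,\ldots,Y_{n-1}$, put $\overline G(Y)=G(Y,Y^q,\ldots,Y^{q^{n-1}})$. This substitution is injective on polynomials of degree less than $q$ in each variable. Define
\[
\Delta_f=\diag(Y_0,\ldots,Y_{n-1})-A_f,\qquad P_f=\overline{\det\Delta_f}.
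\]
Then $P_f$ is monic of degree $\theta_n$, and $P_f(y)=\det(y-f)\in\F_q$ for $y\in\F_Q$. The link between linear sets and principal minors of Dickson matrices is due to \cite{CMP,Pepe}.

\begin{lemma}\label{order}
Let $G$ be a minor of $\Delta_f$ of order $n-j$, and let $w=w_f(y)\geq j$. Then $\overline G$ vanishes at $y$ to order at least $\theta_{w-j}$. Consequently $P_f=\prod_y(Y-y)^{\theta_{w_f(y)}}$.
\end{lemma}
\begin{proof}
With $Y=y+Z$, the matrix $\Delta_f$ becomes $A_{y-f}+\diag(Z^{q^i})$. So $\overline G$ is a combination of monomials $\prod_{i\in J}Z^{q^i}$ whose coefficients are, up to sign, minors of $A_{y-f}$ of order $n-j-|J|$. These vanish unless $|J|\geq w-j$, and then the monomial has degree at least $\theta_{w-j}$. The last claim follows by taking $j=0$ and comparing degrees.
\end{proof}

For other results on intersections of linear sets, see \cite{ZZ} and, for $n=3$, \cite{BHJ}.

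\begin{lemma}\label{pair}
If $w_f\neq w_g$, then $q\,|L_f\cap L_g|\leq|L_f|+|L_g|-2$.
\end{lemma}
\begin{proof}
The polynomials $P_f$ and $P_g$ are monic and distinct, so $P_f^{q-1}-P_g^{q-1}$ is non-zero, of degree at most $Q-2$. It vanishes on $\F_Q\setminus(L_f\cup L_g)$, and it vanishes to order at least $q-1$ on $L_f\cap L_g$. Hence $Q-|L_f\cup L_g|+(q-1)|L_f\cap L_g|\leq Q-2$.
\end{proof}

\subsection{Disjoint subspaces with the same weights}

This subsection is needed only for $q=3$. For $J\subseteq\mathbb{Z}_n$, let $\kappa_f(J)$ be the rank of the submatrix of $A_f$ with rows outside $J$ and columns in $J$. Such blocks also govern the results of Loewy \cite{Loewy} and Pepe \cite{Pepe} on matrices with equal principal minors. The proof of the next lemma adapts the method of atoms of Hamidoune \cite{Ham}.

\begin{lemma}\label{blocks}
Let $n$ be prime, $|L_f|<\theta_n$, and $w_f(y)\leq n-2$ for all $y$. Then $\kappa_f(J)\geq2$ whenever $2\leq|J|\leq n-2$.
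\end{lemma}
\begin{proof}
The hypotheses also hold for $\hat f$, and $\kappa_{\hat f}(\mathbb{Z}_n\setminus J)=\kappa_f(J)$. Suppose that there is a counterexample $J$, and choose it with $k=|J|$ minimal, for $f$ and $\hat f$ together. Then $k\leq n/2$. We may assume that it is a counterexample for $f$, and we write $\kappa=\kappa_f$.

The function $\kappa$ is invariant under translation. It is positive on non-empty proper subsets, because $n$ is prime and $a_d\neq0$ for some $d\neq0$. Let $V(J)$ be the space of columns $v$ such that both $v$ and $A_fv$ are supported on $J$. Then $\dim V(J)=|J|-\kappa(J)$, $V(J)\cap V(J')=V(J\cap J')$ and $V(J)+V(J')\subseteq V(J\cup J')$. Hence
\begin{equation}\label{submod}
\kappa(J\cap J')+\kappa(J\cup J')\leq\kappa(J)+\kappa(J')
\end{equation}
for all subsets $J,J'$.

If two distinct translates of our set $J$ shared at least two elements, their intersection would have $\kappa\geq2$ by minimality and their union would have $\kappa\geq1$. This contradicts (\ref{submod}). So the non-zero differences of elements of $J$ are distinct, and $n\geq k^2-k+1$.

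Suppose that $J$ contains distinct $a,b,c$. Put $J_2=J+b-a$ and $J_3=J+c-a$. Since $J\cap J_2=\{b\}$, we have $\kappa(J\cup J_2)\leq1$. The set $(J\cup J_2)\cap J_3=\{c,b+c-a\}$ has $\kappa\geq2$ by minimality. Thus $\kappa(J\cup J_2\cup J_3)=0$. But this union has $3k-3<k^2-k+1$ elements, a contradiction.

We may therefore take $J=\{0,d\}$. Choose $0\neq v\in V(J)$ and put $u=A_fv$ and $\sigma=q^d$. Transposing gives
\[
v_0\hat f(x)+v_d\hat f(x)^\sigma=u_0x+u_dx^\sigma\qquad(x\in\F_Q).
\]
By (\ref{defect}), some $y$ has weight at least $2$. For $h=\hat f-y$ we obtain an identity $v_0h(x)+v_dh(x)^\sigma=\alpha x+\beta x^\sigma$. As $\gcd(d,n)=1$, a non-zero map of the form $\alpha x+\beta x^\sigma$ has a kernel of dimension at most $1$. The right-hand side vanishes on $\ker h$, so it is zero. Then the image of $h$ lies in the kernel of $v_0x+v_dx^\sigma$. This gives $w_f(y)\geq n-1$, a contradiction.
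\end{proof}

\begin{lemma}\label{twins}
Let $q\geq3$ and let $n$ be an odd prime. If $w_f=w_g$ and $f-g$ is invertible, then $|L_f|\geq\theta_n-2q\theta_{n-3}$.
\end{lemma}
\begin{proof}
We may assume that $|L_f|<\theta_n$. The kernels of $y-f$ and $y-g$ meet trivially, so all weights are less than $n/2$. Thus $n\geq5$ and Lemma \ref{blocks} applies. By Theorem \ref{directions}, $|L_f|\geq q^{n-1}+1$. By (\ref{defect}), at most $\theta_{n-2}$ elements have weight greater than one. So the number of elements of weight one is at least $q^{n-1}+1-\theta_{n-2}>\theta_{n-1}$.

Put $h=\hat g$. If $y$ has weight one, the adjugate of $y-f$ has the form $x\mapsto u\Tr(vx)$, where $v\neq0$ and $u$ spans $\ker(y-f)$. Hence
\begin{equation}\label{rankone}
\adj A_{y-f}=\big(u^{q^i}v^{q^j}\big)_{i,j},\qquad\mbox{and likewise}\qquad\adj A_{y-h}=\big(u'^{\,q^i}v'^{\,q^j}\big)_{i,j}.
\end{equation}
Let $C_f$ and $C_h$ be the $(n-2,n-1)$-entries of $\adj\Delta_f$ and $\adj\Delta_h$. They are polynomials in $Y_0,\ldots,Y_{n-3}$ of degree at most one in each variable, and they are non-zero by (\ref{rankone}).

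\smallskip\noindent{\em Step 1: we may assume that $e=(A_f)_{n-2,n-1}\neq0$.}
Since $\theta_n+\theta_{n-2}<Q$, there is a $y_0\notin L_f$ with $\overline{C_f}(y_0)\neq0$. Replace $f$ and $g$ by $(y_0-f)^{-1}$ and $(y_0-g)^{-1}$. This preserves the hypotheses and the size of $L_f$, and the new value of $e$ is $\overline{C_f}(y_0)/P_f(y_0)$.

\smallskip\noindent{\em Step 2: $C_f$ is irreducible.}
Write $A=A_f$ and $\Lambda=\diag(Y_0,\ldots,Y_{n-3})$. Taking a Schur complement gives
\[
C_f=e\,G,\qquad G=\det(\Lambda-B),\qquad B_{ij}=A_{ij}-A_{i,n-1}A_{n-2,j}/e\quad(0\leq i,j\leq n-3).
\]
Suppose that, for some non-empty proper subset $J$ of $\{0,\ldots,n-3\}$, we have $B_{ij}=0$ whenever $i\notin J$ and $j\in J$. Then $\kappa_f(J\cup\{n-1\})=1$, contrary to Lemma \ref{blocks}. So the digraph of the non-zero entries of $B$ is strongly connected.

It is classical that $G$ is then irreducible (see \cite{Schneider}); we recall the argument. The two factors of a factorisation would involve disjoint sets of variables. For $Y_i$ and $Y_j$ in different factors, we would have $\partial_iG\,\partial_jG-G\,\partial_i\partial_jG=0$. By Jacobi's identity, this expression is the product of the $(i,j)$- and $(j,i)$-entries of $\adj(\Lambda-B)$. But every entry of $(\Lambda-B)^{-1}=\sum_{k\geq0}\Lambda^{-1}(B\Lambda^{-1})^k$ is non-zero, since a shortest path from $i$ to $j$ contributes a monomial that no other walk from $i$ to $j$ does.

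\smallskip\noindent{\em Step 3: $\Omega=C_f\,\partial_{n-3}C_h-C_h\,\partial_{n-3}C_f$ is non-zero.}
Otherwise $C_f$ divides $C_h$ by Step 2. Comparing degrees, $C_h=\gamma C_f$ for a constant $\gamma\neq0$. By Lemma \ref{order}, $P_f=P_h$, so $\det\Delta_f=\det\Delta_h$. Differentiating with respect to $Y_0$ shows that the two adjugates have the same $(0,0)$-entry. For every $y$ of weight one, (\ref{rankone}) now gives
\[
u'v'=uv,\qquad u'v'^{\,q}=\gamma^{q^2}uv^q,\qquad\mbox{and so}\qquad(u/u')^{q-1}=\gamma^{q^2}.
\]
Thus, up to a factor in $\F_q^*$, the quotient $u'/u$ is a constant $\lambda\neq0$, and $h(\lambda u)=y\lambda u=\lambda f(u)$. The vectors $u$ represent more than $\theta_{n-1}$ distinct points of $\PG(n-1,q)$, so they span $\F_Q$. Hence $h\lambda=\lambda f$. Taking adjoints gives $\lambda g=\widehat{\lambda f}$, so that $\lambda(f-g)=\lambda f-\widehat{\lambda f}$. The bilinear form $\Tr(x'\lambda(f-g)(x))$ is therefore alternating. It is also non-degenerate, which is impossible for odd $n$.

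\smallskip
The polynomial $\Omega$ involves only $Y_0,\ldots,Y_{n-4}$, with degree at most $2<q$ in each. So $\overline\Omega$ is non-zero, of degree at most $2\theta_{n-3}$. By Lemma \ref{order}, both $\overline{C_f}$ and $\overline{C_h}$ vanish to order at least $\theta_{w_f(y)-1}$ at each $y\in L_f$, and hence so does $\overline\Omega$. The result follows from (\ref{defect}).
\end{proof}

\subsection{The smallest replacement}

\begin{theorem}\label{replace}
Unless $q=2$ and $n$ is an odd prime,
\[
\iota(n,q)=Q+1-\frac{Q-1}{s-1}.
\]
For an odd prime $n$ we have $3\leq\iota(n,2)\leq2^{n-1}$, and $\iota(3,2)=3$.
\end{theorem}
\begin{proof}
Let $\D$ consist of $\{0\}\times\F_Q$ and the graphs of the multiplications of $\F_Q$. As $a$ runs over the $(Q-1)/(s-1)$ elements of norm $1$ over $\F_s$, the graphs of the maps $ax$ and the graphs of the maps $ax^s$ partition the same point set. This is Andr\'e's replacement, and it gives the lower bound on $\iota(n,q)$.

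Now let $\S\neq\D$ be a spread that meets $\D$, and put $m=|\D\setminus\S|$. We may assume that $\{0\}\times\F_Q\in\S$. Then $\D\setminus\S$ consists of the graphs of the multiplications by the members of an $m$-set $X\subseteq\F_Q$. The set $\S\setminus\D$ consists of the graphs of maps $f_1,\ldots,f_m$, which are not multiplications and have invertible differences. Write $L_i$ and $w_i$ for their linear sets and weights. The two families cover the same points, so
\begin{equation}\label{cover}
L_i\subseteq X,\qquad\sum_{i}\theta_{w_i(y)}=\theta_n\quad\mbox{for all }y\in X.
\end{equation}

First let $q=2$ and let $n$ be an odd prime. Theorem \ref{directions} gives $m\geq2^{n-1}+1$, so $\iota(n,2)\leq2^{n-1}$. Two distinct conjugate matrix fields of order $2^n$ give two spreads sharing $(I,0)$, $(0,I)$ and $(I,I)$, so $\iota(n,2)\geq3$. For $n=3$ all spreads are Desarguesian, as the plane of order $8$ is unique \cite{HSW}. A fourth common element $(I,C)$ would determine the field $\F_2[C]$, and hence the spread. So $\iota(3,2)=3$.

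In the remaining cases, suppose that $m<(Q-1)/(s-1)$. Apply Theorem \ref{directions} to $f_i$. We have $t\leq s$, and $t<s$ would give $m>2Q/s>(Q-1)/(s-1)$. So every $f_i$ is $\F_s$-linear and $|L_i|\geq Q/s+1$. Replacing $(q,n)$ by $(s,\ell)$, we may assume that $n$ is prime and that
\[
q^{n-1}+1\leq|L_i|\leq m<\theta_n.
\]
This excludes $n=2$, so $n$ is odd and $q\geq3$. Let $m_i$ be the number of indices $j$ with $w_j=w_i$. By (\ref{defect}), $w_i$ takes a value at least $2$, and so (\ref{cover}) gives
\[
m_i\leq\theta_n/(q+1)<m.
\]

Let $q\geq4$. Choose $i,j$ with $w_i\neq w_j$. Lemma \ref{pair} gives
\[
m\geq|L_i\cup L_j|>\Big(1-\frac1q\Big)(|L_i|+|L_j|)>2(q-1)q^{n-2}\geq\frac{q^n}{q-1}>\theta_n,
\]
a contradiction.

Let $q=3$. We count intersections as in the Johnson bound. Put $l_i=|L_i|$, and let $l$ be the mean of the $l_i$. As the $L_i$ lie in an $m$-set, the Cauchy--Schwarz inequality gives $\sum_{i,j}|L_i\cap L_j|\geq ml^2$. We have $3|L_i\cap L_j|\leq l_i+l_j$ if $w_i\neq w_j$, by Lemma \ref{pair}, and $3|L_i\cap L_j|=l_i+l_j+l_i$ if $w_i=w_j$. Summing over all ordered pairs gives $3ml^2\leq2m^2l+\sum_im_il_i$, that is,
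\begin{equation}\label{johnson}
\sum_il\,(3l_i-2m)\leq\sum_im_il_i.
\end{equation}
Since $3l_i\geq2\theta_n+4$, we have $l>2\theta_n/3$ and $3l_i-2m\geq6$. If $m_i=1$, it follows that $l(3l_i-2m)>4\theta_n>m_il_i$. If $m_i\geq2$, then Lemma \ref{twins} gives $l_i\geq\theta_n-6\theta_{n-3}>7\theta_n/9$. Hence $3l_i-2m>3l_i/7$, and
\[
l\,(3l_i-2m)>\tfrac27\,\theta_nl_i>\tfrac14\,\theta_nl_i\geq m_il_i.
\]
So each term on the left of (\ref{johnson}) exceeds the corresponding term on the right, a contradiction.
\end{proof}

\section{Characterising Desarguesian spreads by counting normal elements}\label{count}

\begin{theorem}\label{main}
We have
\[
\mu(r,n,q)=\begin{cases}
\theta_{r-2}(Q)+1&\mbox{if $r\geq5$},\\
Q+\sqrt Q+1&\mbox{if $r=4$ and $Q$ is a square, $Q>4$},\\
Q+2&\mbox{if $r=4$ and $Q$ is a non-square or $Q=4$},\\
Q+1-\frac{Q-1}{s-1}&\mbox{if $r=3$, unless $q=2$ and $n$ is an odd prime}.
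\end{cases}
\]
Moreover, $\mu(3,3,2)=3$, and $3\leq\mu(3,n,2)\leq2^{n-1}$ for every prime $n\geq5$.
\end{theorem}
\begin{proof}
Let $\S$ be non-Desarguesian, with $\N$ and $k$ as in Theorem \ref{structure}.

\smallskip\noindent{\em The case $r=3$.}
We show that $\mu(3,n,q)=\iota(n,q)$; the claims then follow from Theorem \ref{replace}. By Lemma \ref{line}, it remains to prove $|\N|\leq\iota(n,q)$ in case (a), where $|\N|\leq3$, and in case (b) with $|\Fb|<Q$, where $|\N|\leq|\Fb|+1\leq\sqrt Q+1$.

If $s\geq3$, then $\iota(n,q)\geq(Q+3)/2\geq\sqrt Q+1>3$. If $s=2$ and $n$ is odd, then $|\Fb|=2$ and $\iota(n,2)\geq3$. If $Q=4$, then $\iota(2,2)=2$ and case (b) with $|\Fb|<Q$ does not occur. Nor does $k=3$, since the spread set of Lemma \ref{near} would be a field.

\smallskip\noindent{\em Upper bounds for $r\geq4$.}
In case (a), and whenever $k\leq r-2$, we have $|\N|\leq\theta_{r-2}(Q)$. This leaves case (c) with $k=r-1$. If there are at least two subgeometries, then $\N$ lies in two complementary subspaces of $\PG(r-2,Q)$. So for some $1\leq d\leq r-2$,
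\[
|\N|\leq\theta_d(Q)+\theta_{r-1-d}(Q)\leq\theta_{r-2}(Q)+1.
\]
Otherwise $Q>4$ and $|\N|=\theta_{r-1}(t)$, where $\F_t$ is a proper subfield of $\F_Q$. For $r\geq5$, this is less than $t^{r-1}\leq Q^{r-3}$. For $r=4$, it is $Q+\sqrt Q+1$ if $t^2=Q$, and less than $t^3\leq Q$ otherwise.

\smallskip\noindent{\em Constructions for $r\geq4$.}
Let $\K$ be a matrix field of order $Q$, and let $\M_1,\ldots,\M_{r-1}$ be spread sets containing $0$. As in \cite[Section 6]{RS}, the spaces
\[
(C_1,\ldots,C_{r-1},0)\quad(C_i\in\K,\mbox{ not all zero}),\qquad(A_1,\ldots,A_{r-1},I)\quad(A_i\in\M_i)
\]
form a spread in which the first $r-1$ coordinate spaces are normal. Lemma \ref{criterion} decides which other elements of the first kind are normal.

Take $\M_1=\cdots=\M_{r-2}=\K$ and $\M_{r-1}=X\K$, with $X\notin\K$ invertible. The $\theta_{r-2}(Q)$ elements of the first kind with $C_{r-1}=0$ are normal, and so is the coordinate space $S_{r-1}$. The element $(I,0,\ldots,0,I,0)$ is not normal, so the spread is not Desarguesian. Hence $\mu(r,n,q)\geq\theta_{r-2}(Q)+1$.

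Finally, let $r=4$ and $Q=t^2>4$. Identify $\F_q^n$ with $\F_Q$ and $\K$ with the multiplications. We need an $\F_q$-linear map $g\notin\K$ such that $g(x)/x\notin\F_t$ for all $x\neq0$.
\begin{itemize}
\item If $n$ is even, then $\F_q\subseteq\F_t$. There are $(t^2-t)^2/2$ maps of $\F_Q$ that are $\F_t$-linear and have no eigenvalue in $\F_t$. Only $t^2-t$ of them lie in $\K$, and $t>2$.
\item If $n$ is odd, then $q=q_0^2$ and $t=q_0^n$. Take $g(x)=\omega x^q$ with $\omega$ a primitive element of $\F_Q$. Since $q_0+1$ divides both $t+1$ and $q-1$, all members of $\F_t^*$ and all values $x^{q-1}$ are $(q_0+1)$-th powers, whereas $\omega$ is not.
\end{itemize}
The maps $x\mapsto ax+bg(x)$, with $a,b\in\F_t$, form an additive spread set $\M$ that is closed under multiplication by $\F_t$. It is not closed under multiplication by $\F_Q$, because it contains the identity and differs from $\K$. With $\M_1=\M_2=\M_3=\M$, the normal elements of the first kind form a subplane $\PG(2,t)$ of $\PG(2,Q)$. So the spread is not Desarguesian, and $\mu(4,n,q)\geq Q+\sqrt Q+1$.
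\end{proof}

\begin{remark}
The equality $\mu(3,n,q)=\iota(n,q)$ holds without exception. What remains open is thus the value of $\iota(n,2)$ for primes $n\geq5$. The general formula would give $2$ there, so it does not extend to this case.
\end{remark}

\section{Normal classes of translation Sperner spaces}\label{sperner}

Embed $\PG(rn-1,q)$ as a hyperplane of $\PG(rn,q)$. The points off this hyperplane, together with the $n$-spaces that meet it in an element of $\S$, form a translation Sperner space $\T(\S)$ \cite{BC}. Its parallel classes correspond to the elements of $\S$.

A {\em pseudo-plane} is the smallest set of points that contains three given non-collinear points and contains the line through any two of its points. Call a parallel class {\em normal} if every pseudo-plane containing one of its lines is an affine plane. By \cite[Theorem 7.1]{RS}, a class is normal exactly when the corresponding element of $\S$ is. A Desarguesian spread gives $\AG(r,q^n)$, in which every class is normal. Theorems \ref{span} and \ref{main} therefore have the following consequence.

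\begin{corollary}
Let $\S$ be an $(n-1)$-spread of $\PG(rn-1,q)$, $r>2$. Then $\T(\S)\cong\AG(r,q^n)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\T(\S)$ has more than $r$ normal classes, and the corresponding elements span $\PG(rn-1,q)$;
\item[(ii)] $\T(\S)$ has more than $\mu(r,n,q)$ normal classes.
\end{enumerate}
The bound in (ii) is best possible.
\end{corollary}

\end{document}
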